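\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Surv}{\mathrm{LocSurv}}

\title{Sharp $L(\log L)^{2/3}$ threshold for the convergence of types\\ in Galton--Watson processes without positive recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
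We prove an almost sure ratio limit theorem for Galton--Watson processes with infinitely many types, with no recurrence assumption. Let the mean matrix be irreducible and uniformly aperiodic, with Perron value $\varrho>1$, and let the offspring laws have a uniform $L(\log L)^p$ moment for some $p>2/3$. Then, on the event of local survival, the number of individuals of each type is asymptotically multiplied by $\varrho$ in each generation. The ratios between types converge to those of the left Perron eigenvector in the null recurrent case, and also in the transient case when the columns of the matrix are finitely supported and this eigenvector is unique. The exponent is sharp: the ratios can diverge when $p=2/3$. We also show that local population sizes have a deterministic order of magnitude, and obtain a Kesten--Stigum limit in the null recurrent case. These results follow from a Tauberian theorem for branching processes that holds on any measurable type space.
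\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

By the Kesten--Stigum theorem \cite{KS}, the composition of a surviving supercritical population with finitely many types converges to the left Perron eigenvector of the mean matrix $M$. With countably many types, $M$ may be positive recurrent, null recurrent or transient \cite{VJ}. In the positive recurrent case, Andr\'e and Duchamps \cite{AD} found the exact condition under which the additive martingale has a nondegenerate limit, and proved that the type distribution then converges. In the null recurrent case their theorem on types states only that $\varrho^{-n}\E[Z_y(n)]\to0$, and the transient case is outside their framework.

These two cases contain the basic spatial models, such as homogeneous branching random walks on $\mathbb Z^d$, or on a half-line with absorption. The usual method does not reach them. It compares the number of individuals of a given type with the additive martingale, but here that type carries a vanishing share of the martingale's mean. Moreover, the powers of $M$ have no general asymptotic form.

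This article shows that the convergence of types needs neither positive recurrence nor the martingale. Our main result is that a branching population which passes the root test also passes the ratio test. The offspring moment that this requires is not $L\log L$: the threshold is $L(\log L)^{2/3}$.

The model and the results are stated below. Section~\ref{sec:ex} gives examples, and the counter-example at the threshold. Section~\ref{sec:ratio} proves the ratio limit theorem, and Section~\ref{sec:types} deduces the results on countable types. Section~\ref{sec:app} applies them to spatial models.

\subsection*{Notation}

Let $\X$ be a measurable space. For a finite measure $\mu$ and a measurable $f\geq0$, we write $\langle\mu,f\rangle=\int f\,d\mu$ and $|\mu|=\langle\mu,1\rangle$. The total variation norm of a signed measure is $\|\mu\|=\sup_{|f|\le1}\langle\mu,f\rangle$. Kernels act on measures as $\mu M$ and on functions as $Mf$. When $\X$ is countable, measures are row vectors and $e_x$ is the unit mass at $x$. We set $\N=\{0,1,\dots\}$, and the constant $C$ may change from line to line.

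\subsection*{The model}

An individual of type $x\in\X$ has finitely many children, whose types form a random point measure $L^{(x)}$. The law of the family depends measurably on $x$, and different individuals reproduce independently. The point measure $Z(n)$ records the types in generation $n$, and $Z(0)\neq0$ is finite and deterministic. We write $\F_n$ for the $\sigma$-algebra of the genealogy up to generation $n$, and $|u|$ for the generation of an individual $u$. The mean kernel is $Mf(x)=\E\langle L^{(x)},f\rangle$, and we suppose that $M1(x)<\infty$ for each $x$.

\begin{assumption}[Uniform aperiodicity]\label{ass}
Let $\mathcal D$ be the set of integers $d\geq1$ such that $M^{a+d}\geq\kappa M^a$ for some $a\in\N$ and $\kappa>0$. This set is nonempty and has greatest common divisor $1$.
\end{assumption}

For countable $\X$, it suffices that $\inf_xM_{xx}>0$. Our moment condition is that there is $C<\infty$ such that
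\begin{equation}\label{Lp}\tag{$\mathrm L_p$}
\E\Big[\langle L^{(x)},f\rangle\big(\log_+|L^{(x)}|\big)^p\Big]\ \leq\ C\,Mf(x)\qquad\text{for all }x\in\X\text{ and }f\geq0 .
\end{equation}
If all individuals have a number of children with the law of a variable $L$, and the children are displaced independently, this is just $\E[L(\log_+L)^p]<\infty$.

Suppose now that $\X$ is countable and $M$ is irreducible and aperiodic. We recall some facts from \cite[Chapter~6]{Sen}. The Perron value $\varrho=\lim_n(M^n_{xy})^{1/n}$ does not depend on $x,y$, and $M^n_{xy}\leq C_{xy}\varrho^n$. When $\varrho<\infty$, the matrix is \emph{recurrent} if $\sum_n\varrho^{-n}M^n_{xx}=\infty$, and \emph{transient} otherwise. A recurrent matrix has positive left and right eigenvectors $\tilde h$ and $h$ for $\varrho$, and
\begin{equation}\label{unique}
\text{every positive vector $\nu$ with $\nu M\leq\varrho\nu$ is a multiple of $\tilde h$.}
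\end{equation}
It is \emph{positive} or \emph{null} recurrent according as $\langle\tilde h,h\rangle$ is finite or not. In both cases, $W$ denotes the limit of the additive martingale $W_n=\varrho^{-n}\langle Z(n),h\rangle$. The event of local survival is
\[
\Surv=\{\text{for some $x$, }Z_x(n)\geq1\text{ for infinitely many }n\}.
\]

\subsection*{Related works}

The limit theorems of Moy \cite{Moy}, Asmussen and Hering \cite{AH}, Engl\"ander, Harris and Kyprianou \cite{EHK}, Bansaye, Berah and Cloez \cite{BBC} and Andr\'e and Duchamps \cite{AD} obtain the type distribution under positive recurrence. Kesten \cite{K89} treats countable types under quantitative hypotheses on the mean growth.

Outside positive recurrence, almost sure laws are known for models whose mean can be computed precisely. Examples are branching Brownian motion \cite{Wat}, homogeneous branching random walks \cite{Big}, and branching Brownian motion with absorption, for which a law announced by Kesten \cite{K78} was proved by Louidor and Saglietti \cite{LS}. The closest general result is that of Jonckheere and Saglietti \cite{JS}. They prove a law of large numbers in $L^2$ without positive recurrence, assuming a constant branching rate, an asymptotic formula for the mean with a regularly varying factor, and an additive martingale bounded in $L^2$. We need none of these three hypotheses, and our ratios converge almost surely.

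For the mean alone, the convergence $M^{n+1}_{xy}/M^n_{xy}\to\varrho$ under uniform aperiodicity is classical. It goes back to Kingman and Orey \cite{KO}; see also \cite[Lemma~4]{K95}. Theorem~\ref{thm:ratio} is a counterpart of that result for the random population. It cannot be deduced from the result for the mean, because the population need not be of the order of its mean.

We borrow several ideas. The binomial expansion in Lemma~\ref{lem:convex} is the device of Kingman and Orey, and the inequality we draw from it is in the spirit of the Li--Yau inequality \cite{LY}. Truncating families at an exponential level is a technique of \cite{AH}. The proof of Theorem~\ref{thm:size} chooses norming constants in the manner of Seneta \cite{Sen68} and Cohn \cite{Cohn}, uses a tightness argument akin to that of \cite{DH}, and uses the optional lines of \cite{Jag}.

\subsection*{Main results}

The first theorem involves no irreducibility and no eigenvector.

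\begin{theorem}[Ratio limit theorem]\label{thm:ratio}
Let $\X$ be any measurable space. Suppose that Assumption~\ref{ass} holds, and that \eqref{Lp} holds for some $p>2/3$. Let $f\geq0$ be bounded and measurable. Almost surely on the event that $\langle Z(n),f\rangle^{1/n}$ converges to a (possibly random) limit $\lambda>1$, we have for all $j\geq1$
\[
\frac{\langle Z(n+j),f\rangle}{\langle Z(n),f\rangle}\longrightarrow\lambda^j
\qquad\text{and}\qquad
\frac{\langle Z(n),M^jf\rangle}{\langle Z(n),f\rangle}\longrightarrow\lambda^j .
\]
\end{theorem}

For an irreducible matrix, Assumption~\ref{ass} implies aperiodicity, since the period divides every element of $\mathcal D$. Condition \eqref{Lp} implies $\varrho<\infty$; see \eqref{K} below.

\begin{theorem}[Convergence of types]\label{thm:types}
Let $\X$ be countable and $M$ irreducible with $\varrho>1$. Suppose that Assumption~\ref{ass} holds, and that \eqref{Lp} holds for some $p>2/3$. Fix a type $o$. Then $\P(\Surv)>0$, and the following hold almost surely on $\Surv$.
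\begin{enumerate}[\upshape(i)]
\item For every $y$, $Z_y(n+1)/Z_y(n)\to\varrho$.
\item The sequence $Z(n)/Z_o(n)$, defined for large $n$, is bounded in each coordinate. Each of its coordinate-wise limit points is a positive vector $\nu$ with $\nu M\leq\varrho\nu$. If each column of $M$ is finitely supported, then $\nu M=\varrho\nu$.
\item We have
\[
\frac{Z_y(n)}{Z_o(n)}\longrightarrow\frac{\tilde h_y}{\tilde h_o}\qquad\text{for all }y\in\X
\]
in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item $M$ is recurrent, whether null or positive;
\item each column of $M$ is finitely supported, and the positive left eigenvector $\tilde h$ for $\varrho$ is unique up to a constant.
\end{enumerate}
\end{enumerate}
\end{theorem}

Although nothing is assumed on the asymptotics of $M^n$, local population sizes have a deterministic order of magnitude.

\begin{theorem}[Size of the population]\label{thm:size}
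Under the assumptions of Theorem~\ref{thm:types}, let $Z(0)=e_o$. There are constants $c_n>0$ with $c_{n+1}/c_n\to\varrho$ and the following properties.
\begin{enumerate}[\upshape(i)]
\item For every $y$,
$\displaystyle\lim_{R\to\infty}\liminf_{n\to\infty}\P\big(R^{-1}\leq Z_y(n)/c_n\leq R\mid\Surv\big)=1$.
\item If $M$ is recurrent and $\E[W]=h_o$, then $Z_y(n)/c_n\to W\tilde h_y$ in probability for every $y$.
\end{enumerate}
\end{theorem}

It is shown in \cite{AD} that $\E[W]=h_o$ holds for a recurrent matrix as soon as
\[
\sum_x\tilde h_x\,\E\big[\langle L^{(x)},h\rangle\log_+\langle L^{(x)},h\rangle\big]<\infty .
\]
Part (ii) then recovers the Kesten--Stigum limit $W\tilde h$ in the null recurrent case, where the norming $\varrho^n$ gives the limit $0$.

\begin{theorem}[Sharpness of the exponent]\label{thm:sharp}
There is a countable-type process with an irreducible mean matrix $M\geq I$ and $\varrho=2$, which satisfies \eqref{Lp} with $p=2/3$ and survives locally with probability one, and which has two types $0$ and $1$ such that, almost surely,
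\[
\limsup_{n\to\infty}\frac{Z_0(n+1)}{Z_0(n)}=\infty
\qquad\text{and}\qquad
\frac{Z_0(n)}{Z_1(n)}\text{ has no limit in }[0,\infty].
\]
\end{theorem}

Thus Theorems~\ref{thm:ratio} and~\ref{thm:types} are true with exponent $p$ if and only if $p>2/3$. The threshold is specific to infinite type spaces: with finitely many types, finite means suffice for the proportions to converge \cite{KLPP}.

\begin{remark}[Origin of the exponent]
Here is a heuristic account. Around generation $n$, families of exponential size carry a fraction $\eps=n^{-p}$ of the mean. The population therefore follows the linear dynamics for about $1/\eps$ generations. During this period, aperiodicity blurs the timing of an ancestral line by about $\eps^{-1/2}$ generations. A large family of a given size is comparable to the local population in only a bounded number of those generations. So the probability of a visible jump is at most of order $\eps^{3/2}$ per generation, and this is summable exactly when $p>2/3$.
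\end{remark}

\begin{remark}[Scope]
Our hypotheses are uniform in the type, so our results do not contain those of \cite{AD}, which also allow infinite families. In the transient case we do not claim that $Z(n)/c_n$ converges. When the left eigenvector is not unique, even the normalized mean may fail to converge \cite{K95}, or have a limit that depends on the initial type \cite{FM}.
\end{remark}

\section{Examples and counter-examples}\label{sec:ex}

\subsection*{Processes satisfying the assumptions}

Condition \eqref{Lp} holds for all $p$ when family sizes are bounded. Next, let an individual at $x$ have $L_x$ children, placed independently according to a Markov kernel $P(x,\cdot)$. Then \eqref{Lp} says that $\E[L_x(\log_+L_x)^p]\leq C\,\E[L_x]$.

Suppose moreover that $\inf_x\E[L_x]>0$. Then Assumption~\ref{ass} holds if $\inf_xP^d_{xx}>0$ for two coprime values of $d$. This covers every irreducible aperiodic random walk on a countable group, with site-dependent offspring laws. The assumption also holds for standard Gaussian steps in $\mathbb R^D$, because then $P^2\geq2^{-D/2}P$.

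\subsection*{Aperiodicity cannot replace Assumption~\ref{ass}}

The classical failure of the ratio limit property for Markov chains \cite[\S I.10]{Chung} has a deterministic branching version. Let type $0$ have one child of type $0$, and let each type $x\in\N$ have two children of type $x+1$. For $k\geq1$, let a type $n_k$ also start a line of only children, of new types, which reaches type $0$ after $k+1$ steps.

Starting from $e_0$, the sequence $u_n=2^{-n}Z_0(n)$ is the renewal sequence of the law with mass $1/2$ at $1$ and mass $2^{-k-1}$ at $n_k+k+1$. So $M$ is aperiodic and recurrent with $\varrho=2$, and $u_{n_k+k+1}\geq2^{-k-1}$. The term $u_{n_k+k}$ involves only the earlier atoms, which form a defective law. It is thus at most $4^{-k}$ if the $n_k$ increase fast enough, and then $Z_0(n+1)/Z_0(n)$ is unbounded.

\subsection*{The exponent $2/3$ is not enough: proof of Theorem~\ref{thm:sharp}}

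Type $0$ will be fed by many long branches. Along each branch, large families increase the mean slightly, but they only occur once the population on the branch is large enough. This suppresses early arrivals, and makes the branches take turns as the main source of type $0$ at short intervals. Each branch then has its own chance of producing one family much larger than $Z_0(n)$.

\paragraph{Random walk estimates.}
Let $G_1,G_2,\dots$ be independent with $\P(G_i=j)=2^{-j}$ for $j\geq1$, and let $S_x=G_1+\dots+G_x$. Then $\E G_1=2$ and $\E G_1^2=6$. By the local limit theorem there are $c_0,C_0>0$ with
\begin{equation}\label{llt}
\P(S_x=2x)\geq c_0/\sqrt x,\qquad \max_n\P(S_x=n)\leq C_0/\sqrt x .
\end{equation}
Fix $A>0$ with $\sqrt2\,C_0e^{-A/2}\leq c_0/2$. If $(R_j)$ is a random walk from $0$ with steps distributed as $G_1-2$, then for $v>0$, $J\geq1$ and all large $b$,
\begin{equation}\label{doob}
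\P\Big(\min_{j\leq J}R_j\leq-v\Big)\leq e^{-v^2/(12J)},\qquad
\P\big(\exists j:\ R_j>j/b+Ab\big)\leq e^{-A/2}.
\end{equation}
Both follow from Doob's inequality. The first uses $\E e^{-\theta R_1}\leq e^{3\theta^2}$ for $\theta\geq0$. The second uses $\E e^{\theta R_1}\leq e^{2\theta^2}$ for small $\theta$, with $\theta=1/(2b)$.

\paragraph{Construction.}
We will choose even integers $b_1,b_2,\dots$ with $b_1$ large and $b_k\geq2b_{k-1}$. At \emph{stage} $k$ we write
\[
b=b_k,\qquad N=b^3,\qquad\eps=b^{-2},\qquad\Lambda_k=\{N+2bi:0\leq i<b^2/2\}\subset[N,2N).
\]
Let $\Lambda=\bigcup_k\Lambda_k$. The types consist of a \emph{trunk} $\N$ and, for each $\ell\in\Lambda$, a \emph{branch} $\{(\ell,x):\ell/2<x\leq\ell\}$. Both $x$ and $(\ell,x)$ are said to have level $x$. With $\gamma=1/48$, set for $\ell\in\Lambda_k$
\begin{gather*}
g_{\ell,x}=(1+\eps)^{x-\ell/2-1},\qquad
\tau_{\ell,x}=2x-\frac{\ell-x}{b}-Ab,\qquad
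t_{\ell,x}=\big\lceil g_{\ell,x}2^{\tau_{\ell,x}-b}\big\rceil,\\
\alpha_\ell=\frac{e^{-\gamma(2N-\ell)/b}}{N},\qquad
r_\ell=\frac{\alpha_\ell}{g_{\ell,\ell}},\qquad
I_\ell=\frac{4^\ell\alpha_\ell}{\sqrt N},\qquad
s_\ell=\lceil kI_\ell\rceil .
\end{gather*}
As $b_1$ is large, $\tau_{\ell,x}\geq b$ and $I_\ell\geq1$. We start from $Z(0)=e_0$. Every individual has one child of its own type, and the following further children.
\begin{itemize}
\item Trunk type $x$ has one child of type $x+1$. If $2x\in\Lambda$, it also has one of type $(2x,x+1)$.
\item Type $(\ell,x)$ with $x<\ell$ has one child of type $(\ell,x+1)$. With probability $\eps/t_{\ell,x}$ it has $t_{\ell,x}$ extra children of that type. We call this a \emph{boost}.
\item Type $(\ell,\ell)$ has one child of type $0$ with probability $(1-\eps)r_\ell$, has $s_\ell$ such children with probability $\eps r_\ell/s_\ell$, and otherwise has none. We call the second outcome a \emph{burst}.
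\end{itemize}
The matrix $M$ is irreducible, $M\geq I$, and local survival is certain. Families have size at most $3$ unless there is a boost or a burst. At stage $k$, these exceptional families have size at most $e^{CN}$, and they account for a fraction at most $2\eps$ of any entry of $M$. Since $\eps N^{2/3}=1$, Condition~\eqref{Lp} holds with $p=2/3$.

\paragraph{The mean.}
Consider a type-$0$ individual of generation $s$, and the lines of descent from it that contain no other type-$0$ individual. The types along such a line are described by the numbers of generations spent at levels $1,2,\dots$. There are $2^{n-s}\P(s+S_x=n)$ ways to write $n-s$ as an ordered sum of $x$ positive integers. Hence the expected number of these lines that have type $(\ell,x)$ in generation $n$ is
\begin{equation}\label{lines}
2^{n-s}g_{\ell,x}\,\P(s+S_x=n).
\end{equation}
It follows that $u_n=2^{-n}M^n_{00}$ is the renewal sequence of the defective law
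\[
n\longmapsto\tfrac12\ind_{n=1}+\tfrac12\sum_{\ell\in\Lambda}\alpha_\ell\,\P(S_\ell=n-1).
\]
Its mass is at most $3/4$, since $\sum_\ell\alpha_\ell\leq\sum_k1/(2b_k)\leq1/2$. So $u_n\leq1$ and $\sum_nu_n\leq4$. On the other hand $\alpha_\ell\geq N^{-1}e^{-\gamma b^2}$, so $u_{2\ell+1}\geq e^{-o(\ell)}$ by \eqref{llt}. Therefore $\varrho=2$.

Let $u^{<k}_n$ be the renewal sequence obtained by keeping only the branches of stages before $k$. Its step law is defective and has an exponential moment. So $u_n^{<k}$ decays exponentially in $n$, with constants depending only on $b_1,\dots,b_{k-1}$. We choose $b_k$ so large that
\begin{equation}\label{choice}
u^{<k}_{2\ell}\leq\alpha_\ell/\sqrt N\qquad\text{for all }\ell\in\Lambda_k .
\end{equation}
The constants $c,C>0$ below do not depend on $k$ or $\ell$.

\begin{lem}\label{lem:up}
For $\ell\in\Lambda_k$, we have $\P\big(Z_0(2\ell)>\sqrt k\,I_\ell\big)\leq C/\sqrt k$.
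\end{lem}

\begin{proof}
Call a boost \emph{early} if the parent has type $(\ell,x)$ for some $\ell\in\Lambda_k$ and lives in a generation $n<\tau_{\ell,x}-2b$. By \eqref{lines} and $u_s\leq1$, we have $\E Z_{(\ell,x)}(n)\leq2^ng_{\ell,x}$. So the expected number of early boosts is at most $2N^22^{-b}\leq C/\sqrt k$. Let $\tilde Z$ be the process in which the extra children of early boosts are removed, with their descendants. By Markov's inequality, it suffices to prove $\E\tilde Z_0(2\ell)\leq CI_\ell$.

For $\tilde Z$ and $x=\ell$, the probability in \eqref{lines} is replaced by
\[
\omega_\ell(s,n)=\E\big[(1+\eps)^{-H}\ind_{s+S_\ell=n}\big],\qquad
H=\#\{\ell/2<x<\ell:\ s+S_x<\tau_{\ell,x}-2b\}.
\]
We claim that
\begin{equation}\label{omega}
\omega_\ell(s,n)\leq CN^{-1/2}e^{-\gamma(2\ell-n)_+/b}.
\end{equation}
Let $d=2\ell-n$. If $d\leq4(A+2)b$, the claim follows from \eqref{llt}. If $d>b^2$, then \eqref{doob} gives
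\[
\omega_\ell(s,n)\leq\P(S_\ell\leq2\ell-d)\leq e^{-d^2/(24N)}\leq e^{-b/48}e^{-d/(48b)},
\]
which is enough.

In the remaining case let $R_j=S_\ell-S_{\ell-j}-2j$ and $J=\lfloor bd/4\rfloor<\ell/2$. On $\{s+S_\ell=n\}$, the level $x=\ell-j$ is counted in $H$ exactly when $d+R_j>j/b+(A+2)b$. For $j\leq J$ the right-hand side is at most $d/2$. Hence $H\geq J$ unless $\min_{j\leq J}R_j\leq-d/2$. Given $(R_j)_{j\leq\ell/2}$, the event $\{s+S_\ell=n\}$ prescribes the value of the independent variable $S_{\ell/2}$. So \eqref{llt} and \eqref{doob} give
\[
\omega_\ell(s,n)\leq CN^{-1/2}\big((1+\eps)^{-J}+e^{-d^2/(48J)}\big)\leq CN^{-1/2}e^{-d/(12b)}.
\]
This proves \eqref{omega}.

A line that has type $0$ in generation $2\ell<4N$ cannot have crossed a branch of a later stage. Either it has crossed no branch of stage $k$, or we can decompose it at its first such crossing. Using \eqref{choice}, \eqref{omega} and $\sum_n u_n\leq4$, we get
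\begin{align*}
4^{-\ell}\,\E\tilde Z_0(2\ell)
&\leq u^{<k}_{2\ell}+\sum_{\ell'\in\Lambda_k}\ \sum_{s<n<2\ell}u_s\,\alpha_{\ell'}\,\omega_{\ell'}(s,n)\,u_{2\ell-n-1}\\
&\leq\frac{C}{\sqrt N}\sum_{\ell'\in\Lambda_k}\alpha_{\ell'}e^{-2\gamma(\ell'-\ell)_+/b}
=\frac{C\alpha_\ell}{\sqrt N}\sum_{\ell'\in\Lambda_k}e^{-\gamma|\ell'-\ell|/b}.
\end{align*}
The last sum is bounded, because $\Lambda_k$ has spacing $2b$.
\end{proof}

\begin{lem}\label{lem:low}
For $\ell\in\Lambda_k$, we have $\P\big(r_\ell Z_{(\ell,\ell)}(2\ell)<cI_\ell\big)\leq C/\sqrt k$.
\end{lem}

\begin{proof}
Call a boost \emph{late} if the parent has type $(\ell,x)$ and lives in a generation $n\geq\tau_{\ell,x}$. Remove, with their descendants, all type-$0$ individuals other than the root and the extra children of all boosts that are not late. Let $U$ be the remaining number of individuals of type $(\ell,\ell)$ in generation $2\ell$.

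Let $R_j$ be as in the previous proof. On $\{S_\ell=2\ell\}$, the condition $S_{\ell-j}\geq\tau_{\ell,\ell-j}$ reads $R_j\leq j/b+Ab$. Conditioning again on $(R_j)_{j\leq\ell/2}$ and using the choice of $A$, we get
\[
\frac{\E U}{4^\ell g_{\ell,\ell}}
\geq\P\big(S_\ell=2\ell,\ R_j\leq j/b+Ab\text{ for all }j<\ell/2\big)
\geq\frac{c_0-\sqrt2\,C_0e^{-A/2}}{\sqrt\ell}\geq\frac{c_0}{2\sqrt\ell}.
\]

The only randomness in $U$ comes from late boosts. One such boost, at level $x$ and in generation $n$, adds to the conditional mean of $U$ at most
\[
t_{\ell,x}\,2^{2\ell-n-1}g_{\ell,\ell}/g_{\ell,x+1}\ \leq\ \Delta:=2^{-b}4^\ell g_{\ell,\ell}.
\]
The expected total contribution of the boosts of any one generation is at most $\E U$. So each of the $2\ell$ increments of the martingale $\E[U\mid\F_n]$ has variance at most $\Delta\,\E U$. By Chebyshev's inequality, $\P(U<\E U/2)\leq CN^{3/2}2^{-b}\leq C/\sqrt k$. Since $Z_{(\ell,\ell)}(2\ell)\geq U$, the lemma follows.
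\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Call $\ell\in\Lambda_k$ \emph{good} if $Z_0(2\ell)\leq\sqrt k\,I_\ell$ and $r_\ell Z_{(\ell,\ell)}(2\ell)\geq cI_\ell$. This event belongs to $\F_{2\ell}$. On it, the conditional probability of a burst from type $(\ell,\ell)$ in generation $2\ell$ is at least
\[
1-\exp(-c\eps I_\ell/s_\ell)\geq c'/(kb_k^2),
\]
with $c'>0$ fixed. Such a burst gives $Z_0(2\ell+1)\geq\sqrt k\,Z_0(2\ell)$.

Since $\Lambda_k$ has $b_k^2/2$ elements, the sum of $1/(kb_k^2)$ over all $k$ and all $\ell\in\Lambda_k$ diverges. By Lemmas~\ref{lem:up} and~\ref{lem:low}, the same sum over the $\ell$ that are not good has expectation at most $C\sum_kk^{-3/2}$. So the sum over good $\ell$ diverges almost surely. L\'evy's conditional Borel--Cantelli lemma gives $\limsup_nZ_0(n+1)/Z_0(n)=\infty$.

Finally, $Z_1(n+1)=Z_1(n)+Z_0(n)$, and $Z_1(n)^{1/n}\to2$ by Lemma~\ref{lem:root} below. If $Z_0(n)/Z_1(n)$ had a limit in $[0,\infty]$, that limit would therefore be $1$. We would get $Z_0(n+1)/Z_0(n)\to2$, a contradiction.
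\end{proof}

\section{Proof of Theorem~\ref{thm:ratio}}\label{sec:ratio}

We may assume that $2/3<p<1$ and $0\leq f\leq1$. We use \eqref{Lp} only through its consequence
\begin{equation}\label{tail}
\E\big[\langle L^{(x)},g\rangle\ind_{|L^{(x)}|>t}\big]\leq C_1(\log t)^{-p}Mg(x),\qquad t\geq2,\quad g\geq0 .
\end{equation}
Taking $g=1$ and $t$ large gives $M1\leq t+\frac12M1$. So there is a constant $K>1$ with
\begin{equation}\label{K}
M1\leq K .
\end{equation}
For $m\leq n$, write
\[
z_n=\langle Z(n),f\rangle,\qquad y_{m,n}=\E[z_n\mid\F_m]=\langle Z(m),M^{n-m}f\rangle .
\]
Fix $c>0$, and let $\mathcal E$ be the event that $z_n^{1/n}$ converges to a limit $\lambda>e^{4c}$. It suffices to work on $\mathcal E$, since $c$ can then be sent to $0$ along a sequence. By \eqref{K}, Markov's inequality and the Borel--Cantelli lemma, $\lambda\leq K$ almost surely on $\mathcal E$. Fix $\delta\in(0,1)$ with $K^\delta\leq e^c$, and let $\eps_m=C_1(cm)^{-p}$.

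We will show that $n\mapsto y_{m,n}$ is almost log-convex, and deduce that its successive ratios tend to $\lambda$, even when $n-m$ is as small as $\log^2m$. We then show that $z_n\sim y_{m,n}$ at such short lags. This last step is the one that needs $p>2/3$.

\subsection{A convexity inequality}

Until Section~\ref{sec:end} we assume that $1\in\mathcal D$, that is,
\begin{equation}\label{one}
M^{a+1}\geq\kappa M^a .
\end{equation}

\begin{lem}\label{lem:convex}
Let $\mu$ be a finite measure and let $g\geq0$ be bounded. Set
\[
v_k=\langle\mu,M^kg\rangle,\qquad q_k=\frac{v_{k-1}}{v_k},\qquad\pi_k(dx)=\frac{g(x)\,\mu M^k(dx)}{v_k}.
\]
If $k\geq2(a+1)$ and $v_{k-1},v_k>0$, then
\[
0\ \leq\ q_k\|\pi_k-\pi_{k-1}\|^2\ \leq\ q_{k-1}-q_k+\frac{C_2}{k},\qquad\text{where }C_2=\frac{2(a+1)}{\kappa}.
\]
\end{lem}

\begin{proof}
Write $k=(a+1)r+s$ with $0\leq s\leq a$, so that $r\geq2$. The kernels $A=\kappa M^a$ and $B=M^{a+1}-A$ are nonnegative and commute. Let $P_i=\binom riA^iB^{r-i}M^s$ for $0\leq i\leq r$. The binomial formula gives
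\[
\sum_iP_i=M^k,\qquad\sum_iiP_i=r\kappa M^{k-1},\qquad\sum_ii(i-1)P_i=r(r-1)\kappa^2M^{k-2}.
\]
Let $S$ be a random variable with $\P(S=i)=\langle\mu,P_ig\rangle/v_k$. Then $\E S=r\kappa q_k$ and $\E[S(S-1)]\leq r^2\kappa^2q_kq_{k-1}$. Moreover,
\[
(\pi_{k-1}-\pi_k)(dx)=\sum_i\Big(\frac{i}{\E S}-1\Big)\frac{g(x)\,\mu P_i(dx)}{v_k}.
\]
Hence
\[
\|\pi_k-\pi_{k-1}\|^2\leq\Big(\E\Big|\frac{S}{\E S}-1\Big|\Big)^2\leq\frac{\E[S^2]}{(\E S)^2}-1\leq\frac{q_{k-1}}{q_k}+\frac1{r\kappa q_k}-1 .
\]
It remains to multiply by $q_k$ and use $r\geq k/(2(a+1))$.
\end{proof}

\subsection{Comparison with conditional means}

The next lemma does not use \eqref{one}.

\begin{lem}\label{lem:rough}
Almost surely on $\mathcal E$, for all large $m$ and all $n\in[m,(1+\delta)m]$, we have $y_{m,n}\geq e^{4cm}$ and
\[
(1-m^{-1})(1-\eps_m)^{n-m}\,y_{m,n}\ \leq\ z_n\ \leq\ m^3y_{m,n}.
\]
\end{lem}

\begin{proof}
The conditional Markov inequality gives $\P(z_n>m^3y_{m,n})\leq m^{-3}$, which is summable over the pairs $(m,n)$ considered. This proves the upper bound. Since $\lambda>e^{4c}$, it also gives $y_{m,n}\geq e^{4cm}$ for large $m$.

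For the lower bound, remove every family of more than $e^{cm}$ children born to a parent of generation $m$ or later, together with its descendants. Let $\bar z_n\leq z_n$ be the resulting value of $z_n$. By \eqref{tail}, the truncated mean kernel $\bar M$ satisfies $(1-\eps_m)M\leq\bar M\leq M$. Hence
\[
\E[\bar z_n\mid\F_m]\geq(1-\eps_m)^{n-m}y_{m,n}.
\]

For $m\leq k<n$, the variable $\E[\bar z_n\mid\F_{k+1}]$ is a sum over the remaining individuals of generation $k$. Given $\F_k$, its terms are independent and have the form
\[
\ind_{|L|\leq e^{cm}}\langle L,\bar M^{n-k-1}f\rangle\in[0,e^{2cm}].
\]
So its conditional variance is at most $e^{2cm}\E[\bar z_n\mid\F_k]$. Summing over $k$ gives $\mathrm{Var}(\bar z_n\mid\F_m)\leq me^{2cm}y_{m,n}$. By Chebyshev's inequality,
\[
\P\big(y_{m,n}\geq e^{4cm},\ \bar z_n<\E[\bar z_n\mid\F_m]-e^{-cm/2}y_{m,n}\big)\leq me^{-cm}.
\]
This is summable over $(m,n)$, and $e^{-cm/2}\leq m^{-1}(1-\eps_m)^m$ for large $m$.
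\end{proof}

\begin{lem}[From long to short lags]\label{lem:scales}
Let $T(m)$ be one of the three functions $\delta m/5$, $m^p$ and $\log^2m$. Almost surely on $\mathcal E$,
\begin{equation}\label{Q}
\max_{T(m)\leq k\leq4T(m)}\Big|\frac{y_{m,m+k}}{y_{m,m+k-1}}-\lambda\Big|\longrightarrow0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta_n=\log z_n-n\log\lambda$ and $\zeta_{m,n}=\log y_{m,n}-n\log\lambda$. By Lemma~\ref{lem:rough}, for large $m$ and $m\leq n\leq(1+\delta)m$,
\begin{equation}\label{zeta}
|\zeta_{m,n}-\zeta_n|\leq3\log m+2\eps_m(n-m).
\end{equation}
The rest of the argument is deterministic. Consider the property
\begin{equation}\label{P}
\max_{0\leq k\leq5T(m)}|\zeta_{m+k}-\zeta_m|=o(T(m)).
\end{equation}
It holds for the first function, because $\zeta_n=o(n)$. We show that \eqref{P} implies \eqref{Q} for the same function, and that \eqref{Q} implies \eqref{P} for the next one.

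Assume \eqref{P}, and write $T=T(m)$. By \eqref{zeta}, the map $k\mapsto\zeta_{m,m+k}$ has oscillation $o(T)$ on $[0,5T]$. Let $q_k=y_{m,m+k-1}/y_{m,m+k}$. Lemma~\ref{lem:convex} with $\mu=Z(m)$ and $g=f$ gives $q_k\leq q_{k-1}+2C_2/T$ for $T/2\leq k\leq5T$. Given $\eta\in(0,1/2)$, choose $\theta\in(0,1/2)$ with $2C_2\theta\leq\eta/\lambda$. Let $k\in[T,4T]$.
\begin{itemize}
\item If $\lambda q_k\geq1+2\eta$, then $\lambda q_i\geq1+\eta$ for all $i\in[k-\theta T,k]$.
\item If $\lambda q_k\leq1-2\eta$, then $\lambda q_i\leq1-\eta$ for all $i\in[k,k+\theta T]$.
\end{itemize}
As $\log(\lambda q_i)=\zeta_{m,m+i-1}-\zeta_{m,m+i}$, either case produces an oscillation of at least $\theta T\log(1+\eta)$. This is impossible for large $m$, so \eqref{Q} holds.

Now assume \eqref{Q}. For large $n$, let $m$ be the largest integer with $m+2T(m)\leq n$. Then $n-m=2T(m)+O(1)$ and $m\geq n/2$. By \eqref{Q} and \eqref{zeta}, uniformly in $0\leq k\leq T(m)$,
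\[
|\zeta_{n+k}-\zeta_n|\leq o(1)\,k+O\big(\log n+n^{-p}T(n)\big).
\]
For $T(m)=\delta m/5$, the last term is $O(n^{1-p})=o(n^p)$. For $T(m)=m^p$, it is $O(\log n)=o(\log^2n)$. In both cases we obtain \eqref{P} for the next function.
\end{proof}

\subsection{Large families}

\begin{lem}\label{lem:fine}
Almost surely on $\mathcal E$, we have $y_{n-j,n}/z_n\to1$, uniformly in $0\leq j\leq3\log^2n$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:rough} already gives $z_n\geq(1-o(1))y_{n-j,n}$ uniformly. We need an upper bound on
\[
z_n-y_{n-j,n}=\sum_{j'<j}D_{n,j'},\qquad\text{where }D_{n,j}=y_{n-j,n}-y_{n-j-1,n}.
\]

\emph{Blocks of generations.} Let $m_0=1$ and $m_{i+1}=m_i+\lceil m_i^p\rceil$, so that $m_i\asymp i^{1/(1-p)}$. For large $i$, write
\[
m=m_i,\quad T=m^p,\quad\mathcal I=[m_{i+2},m_{i+3})\cap\N,\quad Y_n=y_{m,n},\quad J=\lceil4\log^2m\rceil,\quad\eta=\log^{-3}m .
\]
The block $\mathcal I$ has at most $2T$ elements, and each of them satisfies $2T\leq n-m\leq4T$. Let $\mathcal G_i\in\F_m$ be the event that
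\[
Y_n\geq e^{4cm}\quad\text{and}\quad e^c\leq Y_n/Y_{n-1}\leq2K\qquad\text{for all }n\in\mathcal I .
\]
By Lemmas~\ref{lem:rough} and~\ref{lem:scales}, almost surely on $\mathcal E$, it occurs for all large $i$. We claim that on $\mathcal G_i$, for each $0\leq j<J$,
\begin{equation}\label{block}
\sum_{n\in\mathcal I}\P(D_{n,j}>\eta Y_n\mid\F_m)\leq C\eta^{-2}m^{-p/2},
\end{equation}
with a deterministic $C$ that does not depend on $i$ or $j$.

This claim implies the lemma. Indeed, $p>2/3$ means $p/(2(1-p))>1$, so $\sum_im_i^{-p/2}\log^8m_i<\infty$. By the Borel--Cantelli lemma, almost surely on $\mathcal E$, for large $i$ we have
\[
z_n-y_{n-j,n}\leq J\eta Y_n\qquad\text{for all }n\in\mathcal I\text{ and }j\leq J .
\]
Here $J\eta\to0$. Also $Y_n=O(z_n)$ by Lemma~\ref{lem:rough}, because $\eps_mT$ is bounded.

To prove \eqref{block}, fix $j$, condition on $\F_m$, and assume that $\mathcal G_i$ occurs.

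\emph{One generation.} Let $\xi_x=\langle L^{(x)},M^jf\rangle$ and $g(x)=\E\xi_x=M^{j+1}f(x)$. Given $\F_{n-j-1}$, the variable $D_{n,j}$ is a sum of independent terms, with one copy of $\xi_x-g(x)$ for each individual of type $x$ in generation $n-j-1$. If none of these copies of $\xi_x$ exceeds $Y_n$, then $D_{n,j}$ is at most the sum of the centred variables obtained from $\xi_x\ind_{\xi_x\leq Y_n}$. A union bound and Chebyshev's inequality therefore give
\begin{align*}
\P(D_{n,j}>\eta Y_n\mid\F_m)
&\leq\eta^{-2}\int\E\big[\min(\xi_x^2/Y_n^2,1)\big]\,Z(m)M^{n-m-j-1}(dx)\\
&=\eta^{-2}\langle\nu_n,\varphi_n\rangle .
\end{align*}
Here $Y_n$ is treated as a constant, and with $\psi(s)=\min(s,1/s)$ and $0/0=0$ we have set
\[
\nu_n(dx)=\frac{g(x)\,Z(m)M^{n-m-j-1}(dx)}{Y_n},\qquad
\varphi_n(x)=\frac{\E[\xi_x\psi(\xi_x/Y_n)]}{g(x)} .
\]

\emph{The sum of the functions $\varphi_n$ is small.} Since $Y_n$ grows at least geometrically on $\mathcal I$, we have $\sum_{n\in\mathcal I}\psi(s/Y_n)\leq C\min(1,se^{-4cm})$ for all $s\geq0$. If $|L^{(x)}|\leq e^{cm}$, then $\xi_x\leq e^{cm}K^j\leq e^{2cm}$. On the complementary event we use \eqref{tail}. This gives
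\begin{equation}\label{sumphi}
\sum_{n\in\mathcal I}\varphi_n(x)\leq C(e^{-2cm}+\eps_m)\leq Cm^{-p}\qquad\text{for all }x .
\end{equation}

\emph{The measures $\nu_n$ vary slowly.} The measure $\nu_n$ is the probability $\pi_k$ of Lemma~\ref{lem:convex}, for $\mu=Z(m)$ and $k=n-m-j-1\geq T$. The corresponding ratio is $q_k=Y_{n-1}/Y_n\in[1/(2K),1]$. Let $n_0=\min\mathcal I$ and $\mathcal I'=\mathcal I\setminus\{n_0\}$. The bounds of Lemma~\ref{lem:convex} telescope, and yield
\[
\sum_{n\in\mathcal I'}\|\nu_n-\nu_{n-1}\|^2\leq2K(1+2C_2).
\]
By the Cauchy--Schwarz inequality, the measure
\[
\nu^*=\nu_{n_0}+\sum_{n\in\mathcal I'}(\nu_n-\nu_{n-1})_+
\]
has mass at most $C\sqrt T$. It dominates $\nu_n$ for every $n\in\mathcal I$. Together with \eqref{sumphi}, this gives
\[
\sum_{n\in\mathcal I}\langle\nu_n,\varphi_n\rangle\leq\Big\langle\nu^*,\sum_{n\in\mathcal I}\varphi_n\Big\rangle\leq C\sqrt T\,m^{-p}=Cm^{-p/2},
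\]
which proves \eqref{block}.
\end{proof}

\subsection{End of the proof}\label{sec:end}

Assume \eqref{one}, and let $m$ be the largest integer with $m+2\log^2m\leq n$. By Lemmas~\ref{lem:fine} and~\ref{lem:scales}, almost surely on $\mathcal E$,
\[
\frac{z_{n+1}}{z_n}\sim\frac{y_{m,n+1}}{y_{m,n}}\longrightarrow\lambda .
\]
Lemma~\ref{lem:fine} also gives $\langle Z(n),M^jf\rangle=y_{n,n+j}\sim z_{n+j}$ for fixed $j$. This proves the theorem under \eqref{tail} and \eqref{one}.

In general, let $d\in\mathcal D$ and $0\leq s<d$. Given $\F_s$, the process $(Z(dn+s))_n$ is a branching process whose mean kernel $M^d$ satisfies \eqref{one}. We check that it satisfies \eqref{tail}. Start from one individual of type $x$, let $t\geq4$, and write $\E[\langle Z(d),g\rangle\ind_{|Z(d)|>t}]$ as a sum over the individuals $u$ of generation $d$.
\begin{itemize}
\item By \eqref{tail}, those $u$ having a strict ancestor with more than $\sqrt t$ children contribute at most $dC_1(\log\sqrt t)^{-p}M^dg(x)$.
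\item For any other $u$, condition on the families of its strict ancestors. Generation $d$ then arises from at most $d\sqrt t$ members of these families, whose descendants are unconditioned. So the conditional probability that $|Z(d)|>t$ is at most $dK^d/\sqrt t$. These $u$ contribute at most $dK^dt^{-1/2}M^dg(x)$.
\end{itemize}
Thus \eqref{tail} holds with another constant, and the case already proved applies to $(Z(dn+s))_n$.

Let $w_j(n)=\langle Z(n),M^jf\rangle$. By Lemma~\ref{lem:rough}, $w_j(n)^{1/n}\to\lambda$ almost surely on $\mathcal E$. Using the bounded test functions $M^jf$, we obtain for all $d\in\mathcal D$ and $j\geq0$
\[
z_{n+d}\sim\lambda^dz_n,\qquad w_{j+d}(n)\sim\lambda^dw_j(n).
\]
These relations extend to every $d$ that is a sum of elements of $\mathcal D$. By Assumption~\ref{ass}, two consecutive integers are such sums. Comparing them gives $z_{n+1}\sim\lambda z_n$ and $w_{j+1}(n)\sim\lambda w_j(n)$. Theorem~\ref{thm:ratio} follows.\qed

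\section{Proof of Theorems~\ref{thm:types} and~\ref{thm:size}}\label{sec:types}

The root test is supplied by a standard embedding argument, which needs no moment beyond the first.

\begin{lem}\label{lem:root}
Let $M$ be irreducible and aperiodic with $1<\varrho<\infty$. Then $\P(\Surv)>0$ and, almost surely on $\Surv$, $Z_y(n)^{1/n}\to\varrho$ for every $y$.
\end{lem}

\begin{proof}
Since $\E Z_y(n)\leq C\varrho^n$, the upper limit is at most $\varrho$ almost surely. Let $1<r<\varrho$, and choose $d$ with $M^d_{yy}>r^d$. From a type-$y$ individual, keep at most $R$ of its type-$y$ descendants $d$ generations later, and iterate. For large $R$, this is a single-type Galton--Watson process with bounded offspring and mean greater than $r^d$. With positive probability, its size at step $k$ exceeds $r^{dk}$ for all large $k$. By irreducibility, $\P(\Surv)>0$.

For $0\leq s<d$, let $A_s=\{\liminf_kZ_y(dk+s)^{1/(dk)}\geq r\}$. From any type $x$, type $y$ can be reached in a number of steps with any prescribed residue modulo $d$. So there is $\beta_x>0$ such that, for all $n$, $\P(A_s\mid\F_n)\geq\beta_x$ on $\{Z_x(n)\geq1\}$. By L\'evy's zero--one law, every $A_s$ occurs almost surely on $\Surv$. Now let $r$ increase to $\varrho$.
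\end{proof}

\subsection{Proof of Theorem~\ref{thm:types}}

By Lemma~\ref{lem:root}, Theorem~\ref{thm:ratio} applies on $\Surv$ to $f=\ind_{\{y\}}$, with $\lambda=\varrho$. This gives (i), and also
\begin{equation}\label{approx}
\sum_xZ_x(n)M^j_{xy}\sim\varrho^jZ_y(n)\qquad\text{for all }y\text{ and }j .
\end{equation}
Choosing $j$ with $M^j_{xy}>0$ shows that $\limsup_nZ_x(n)/Z_y(n)<\infty$ for every pair $x,y$. Hence $Z(n)/Z_o(n)$ is bounded in each coordinate, and its limit points are positive.

Take $j=1$ in \eqref{approx} and divide by $Z_o(n)$. Fatou's lemma gives $\nu M\leq\varrho\nu$ for every limit point $\nu$, with equality when the sums have finitely many nonzero terms. This proves (ii). In both cases of (iii) the only possible limit point is $\tilde h/\tilde h_o$, by \eqref{unique} in case (a) and by hypothesis in case (b).\qed

\subsection{Proof of Theorem~\ref{thm:size}}

\paragraph{Proof of (i).}
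Let $\sigma=\P(\Surv)$. The sequence $Z_o(n)$ tends to infinity on $\Surv$, and is eventually zero elsewhere. So for large $n$ there is a unique $c_n>0$ such that $V_n=Z_o(n)/c_n$ satisfies
\begin{equation}\label{norm}
\E[1-e^{-V_n}]=\sigma/2 .
\end{equation}

Suppose that $V_n\to V$ in law in $[0,\infty]$ along a subsequence. For fixed $k$, Theorem~\ref{thm:types}(i) gives $Z_o(n+k)/c_n\to\varrho^kV$ in law. By the branching property in generation $k$, the variable $\varrho^kV$ stochastically dominates a sum of $Z_o(k)$ independent copies of $V$. Hence, for $B=\{\infty\}$ or $B=(0,\infty]$,
\[
\P(V\in B)\geq1-\E\big[\P(V\notin B)^{Z_o(k)}\big].
\]
Letting $k\to\infty$ shows that $\P(V\in B)$ is either $0$ or at least $\sigma$. By \eqref{norm}, this forces $\P(V=\infty)=0$ and $\P(V>0)\geq\sigma$. Since $V_n\to0$ outside $\Surv$, every limit law of $V_n$ given $\Surv$ is carried by $(0,\infty)$. This is (i) for $y=o$, and Theorem~\ref{thm:types}(ii) extends it to all $y$.

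If $\varrho c_n/c_{n+1}\to\theta\in[0,\infty]$ along a further subsequence, then \eqref{norm} at time $n+1$ gives $\E[(1-e^{-\theta V})\ind_{V>0}]=\E[1-e^{-V}]$. So $\theta=1$. This proves $c_{n+1}/c_n\to\varrho$.

\paragraph{Proof of (ii).}
Normalize $h_o=\tilde h_o=1$. Let $\mathcal L_j$ be the set of type-$o$ individuals with exactly $j$ strict ancestors of type $o$, and let
\[
\Sigma_j=\sum_{u\in\mathcal L_j}\varrho^{-|u|}.
\]
Recurrence means that $\E\Sigma_1=1$, and so $\E\Sigma_j=1$. Let $\mathcal H_j$ be generated by the genealogy with the strict descendants of $\mathcal L_j$ removed. Given $\mathcal H_j$, the processes descending from the $u\in\mathcal L_j$ are independent copies of the original one. We mark their variables with a superscript $u$.

We have $W\geq\sum_{u\in\mathcal L_j}\varrho^{-|u|}W^u$. Both sides have mean $1$, so they are equal, and $\Sigma_j=\E[W\mid\mathcal H_j]$. Since $|u|\geq j$ on $\mathcal L_j$, we have $\F_j\subset\mathcal H_j$. Therefore
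\[
\E|\Sigma_j-W|\leq2\,\E|W_j-W|\longrightarrow0 .
\]

Take a subsequence along which $(V_n,W)$ converges in law to a pair $(V,W')$. By the proof of (i), $V<\infty$ almost surely, and $V_{n-k}\to V$ in law for each fixed $k$. For finite $A,R$ and large $n$,
\[
V_n\geq\sum_{u\in\mathcal L_j,\ |u|\leq R}\frac{c_{n-|u|}}{c_n}\min\big(V^u_{n-|u|},A\big).
\]
Given $\mathcal H_j$, this is a finite sum of independent terms. As $n\to\infty$, its conditional mean tends to $\E[\min(V,A)]\sum_{u\in\mathcal L_j,|u|\leq R}\varrho^{-|u|}$, and the upper limit of its conditional variance is at most $A^2\varrho^{-j}\Sigma_j$. Apply Chebyshev's inequality, and let $n$, $R$ and $j$ tend to infinity in that order. We obtain, along the subsequence,
\[
\P\big(V_n<\E[\min(V,A)]\,W-\eta\big)\longrightarrow0\qquad\text{for all }\eta>0 .
\]

Thus $V\geq\E[\min(V,A)]\,W'$ almost surely, for every $A$. Since $V<\infty$ and $\E W'=1$, it follows that $\theta=\E V$ is finite and $V\geq\theta W'$. Comparing means gives $V=\theta W'$. By \eqref{norm}, $\theta$ is the unique solution of $\E[1-e^{-\theta W}]=\sigma/2$, so it is positive and does not depend on the subsequence. Hence $V_n\to\theta W$ in probability. We conclude by replacing $c_n$ with $\theta c_n$ and using Theorem~\ref{thm:types}(iii).\qed

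\section{Application to spatial models}\label{sec:app}

\subsection*{Inhomogeneous environments on the half-line}

In one dimension, uniqueness of the eigenvector may follow from the geometry alone. No information on the asymptotics of the mean is then required.

\begin{cor}
Under the assumptions of Theorem~\ref{thm:types}, suppose that $\X=\N$ and that $M_{xy}=0$ for $y<x-1$. Then almost surely on $\Surv$, $Z(n)/Z_0(n)$ converges coordinate-wise to the unique solution of $\nu M=\varrho\nu$ with $\nu_0=1$.
\end{cor}

\begin{proof}
Column $y$ is supported in $\{0,\dots,y+1\}$, and irreducibility forces $M_{y+1,y}>0$. So the equation $(\nu M)_y=\varrho\nu_y$ determines $\nu_{y+1}$ from $\nu_0,\dots,\nu_y$. Now apply Theorem~\ref{thm:types}(ii).
\end{proof}

For matrices on $\N$ with bounded jumps, conditions that ensure the uniqueness required in Theorem~\ref{thm:types}(iii)(b) are given in \cite[Theorem~1]{K95}.

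\subsection*{Branching Markov chains with absorption}

Taking $f=1$ in Theorem~\ref{thm:ratio} gives access to the whole population. Let $Q$ be an irreducible substochastic matrix on a countable set, which satisfies Assumption~\ref{ass} and has Perron value $r<1$. Let $\chi=1-Q1$ be its killing probability. We assume that:
\begin{itemize}
\item $\chi$ has finite support;
\item the chain is eventually killed, that is, $\sum_{n\geq0}Q^n\chi=1$;
\item for each $y$, $Q_{xy}\to0$ as $x$ leaves every finite set.
\end{itemize}
Each individual has a number of children distributed as a variable $L$. Each child, independently, makes one step of $Q$ from the position of its parent, and is removed if it is killed. Thus $M=\E[L]\,Q$ and $\varrho=r\,\E[L]$. Let $\mathcal Q$ be the set of probability vectors $\nu$ with $\nu Q=r\nu$. These are the minimal quasi-stationary distributions of $Q$.

\begin{cor}
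Suppose that $r\,\E[L]>1$ and that $\E[L(\log_+L)^p]<\infty$ for some $p>2/3$. Then $\mathcal Q$ is nonempty and, almost surely on the event of survival,
\[
\frac{|Z(n+1)|}{|Z(n)|}\longrightarrow r\,\E[L]
\qquad\text{and}\qquad
\inf_{\nu\in\mathcal Q}\Big\|\frac{Z(n)}{|Z(n)|}-\nu\Big\|\longrightarrow0 .
\]
\end{cor}

\begin{proof}
We first check that survival implies local survival. If killing is ignored, the family tree of any individual is infinite with a fixed positive probability. Along an infinite ray chosen independently of the displacements, the positions follow $Q$. They therefore visit the finite support of $\chi$ before killing occurs. By L\'evy's zero--one law, this support is visited infinitely often, almost surely on survival.

Next, $Q^n1(x)=\sum_{j\geq n}Q^j\chi(x)\leq C_xr^n$, so $\E|Z(n)|\leq C\varrho^n$. With Lemma~\ref{lem:root}, this gives $|Z(n)|^{1/n}\to\varrho$ almost surely on survival. Let $\mu_n=Z(n)/|Z(n)|$. Theorem~\ref{thm:ratio}, applied to $f=1$ and to $f=\ind_{\{y\}}$, gives the first claim and
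\[
\langle\mu_n,\chi\rangle\to1-r,\qquad(\mu_nQ)_y-r(\mu_n)_y\to0 .
\]
By our assumptions on $\chi$ and on the columns of $Q$, every coordinate-wise limit point $\nu$ of $(\mu_n)$ satisfies $\langle\nu,\chi\rangle=1-r$ and $\nu Q=r\nu$. Hence
\[
|\nu|=\sum_{n\geq0}\langle\nu,Q^n\chi\rangle=(1-r)\sum_{n\geq0}r^n=1 .
\]
So $\nu\in\mathcal Q$. By Scheff\'e's lemma, the subsequence converges to $\nu$ in total variation.
\end{proof}

As an example, take the walk on $\{1,2,\dots\}$ that moves up with probability $\alpha>0$, moves down with probability $\beta>\alpha$, stays put with probability $1-\alpha-\beta>0$, and is killed at $0$. Its matrix is transient, with $r=1-(\sqrt\beta-\sqrt\alpha)^2$. With $\theta=\sqrt{\alpha/\beta}$, the only element of $\mathcal Q$ is
\[
\nu_y=(1-\theta)^2\,y\,\theta^{y-1}.
\]
The empirical distribution converges to it almost surely on survival, in the whole range $r\,\E[L]>1$. This is a lattice counterpart of the convergence obtained for branching Brownian motion with absorption in \cite{LS}, and it includes offspring laws with $\E[L\log_+L]=\infty$.

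\end{document}
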